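\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[1]{label=$(\alph*)$,leftmargin=*}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hZ}{\widehat{\mathbb Z}}
\newcommand{\hF}{\widehat F}
\newcommand{\Se}{\mathbf S}
\newcommand{\G}{\mathbf G}
\newcommand{\D}{\mathbf D}
\newcommand{\V}{\mathbf V}
\newcommand{\om}[2]{\overline{\Omega}_{#1}#2}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}
\newcommand{\lm}{{\triangleright}}
\newcommand{\rma}{{\triangleleft}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\bf A Matiyasevich theorem for equations\\ modulo the pseudovariety $\G$}
\author{Claude}
\date{Autonomous unpublished manuscript}
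\maketitle

\begin{abstract}
We determine the sets that can be defined by finite systems of word equations with rational constraints modulo the pseudovariety $\G$ of all finite groups. They are exactly the effectively closed sets of tuples of elements of a free profinite group. One auxiliary letter suffices, and a single system with a parameter in $\hZ$ defines all closed sets. As an application, we obtain one system relatively to which no pseudovariety containing $\G$ is $\sigma$-reducible, for any signature $\sigma$ of computable operations. We also show that a recursively enumerable pseudovariety containing $\G$ is completely reducible for the operations computable in a Turing ideal if and only if that ideal is a Scott ideal.
\end{abstract}

\section{Introduction}

Through Eilenberg's correspondence~\cite{Eil}, many questions about rational languages become membership problems for \emph{pseudovarieties} of finite semigroups. The pseudovarieties that arise are often built from simpler ones by semidirect products, Mal'cev products and joins. These operators do not preserve decidability. To compute their values one usually needs to know which systems of equations with rational constraints can be solved modulo the factors; see~\cite{Alm02,Alm25,RS}.

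The solutions of such systems are pseudowords, and they range over an uncountable space. Building on Ash's theorem~\cite{Ash} about the pseudovariety $\G$ of finite groups, Almeida and Steinberg~\cite{AS} proposed to look for solutions given by terms in an \emph{implicit signature} $\sigma$ of computable operations. A pseudovariety is \emph{$\sigma$-reducible} relatively to a system when such terms suffice, and \emph{completely $\sigma$-reducible} when they suffice for all finite systems~\cite{Alm02}. This is the main ingredient of \emph{tameness}. For the signature $\kappa$ formed by the multiplication and the $(\omega-1)$-power, Ash's theorem says that $\G$ is reducible relatively to the systems associated with finite graphs. Costa, Nogueira and Teixeira~\cite{CNT} proved that $\kappa$-reducibility for the systems $x_1=\cdots=x_n$ passes from $\V$ to $\V*\D$, where $\D$ is the pseudovariety of definite semigroups. Their result applies in particular to $\G*\D=\mathbf{LG}$.

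For arbitrary systems, Coulbois and Kh\'elif~\cite{CK} found an equation over a free group that has no solution, although it has one in every finite quotient. So $\G$ is not completely $\kappa$-reducible. In other cases a failure for $\kappa$ has been repaired by enlarging the signature. Almeida~\cite{AlmGp} did this for $p$-groups and graph systems, and Alibabaei~\cite{Ali} showed that every decidable pseudovariety of abelian groups is completely tame. One is thus led to ask which operations have to be added for $\G$, or for the pseudovariety $\Se$ of all finite semigroups. Behind this lies a more basic question: what can equations modulo $\G$ express?

In this paper, we give a complete answer to the last question. Call a set of tuples of elements of the free profinite group $\hF_A$ \emph{effectively closed} if an algorithm enumerates clopen sets whose union is its complement. By compactness, every set defined by equations has this property. We prove the converse (Theorem~\ref{t:main}): \emph{a subset of $\hF_A^{\,k}$ is effectively closed if and only if it consists of the tuples for which some finite system of equations is solvable in the free profinite group with one more generator.} This is an analogue of the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat}, according to which the Diophantine sets of integers are the recursively enumerable ones. It contrasts with the situation in discrete free groups, where every set defined by equations with rational constraints is recursive~\cite{Mak,DGH}.

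Among the sets that equations define are therefore each computable implicit operation on groups, the graph of each computable endomorphism, and the relation $\mathbf H\models u=v$ for each recursively enumerable pseudovariety of groups $\mathbf H$. With one parameter in $\hZ$, a fixed system defines every closed set. For reducibility, we deduce that no computable enlargement of $\kappa$ succeeds, for any pseudovariety containing $\G$, and that a single system shows this (Theorem~\ref{t:fixed}). We also find the exact amount of non-computability needed for complete reducibility: it is that of K\"onig's lemma for binary trees (Theorem~\ref{t:scott}).

The proof has two independent parts. The first expresses normal generation of a free profinite group by equations. It rests on theorems of Nikolov and Segal~\cite{NS} and of Liebeck and Shalev~\cite{LS}, and hence on the classification of finite simple groups. Those theorems give no uniform bound for elements with a small conjugacy class in a simple quotient. We overcome this by observing that a small change in an element can cause a large change in its $2$-part, and that this effect can be captured by equations.

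The second part encodes a computable sequence of finite groups in the finite quotients of one finitely presented group. It is in the spirit of Higman's embedding theorem~\cite{Hig}. Its closest predecessors are the undecidability theorems of Gurevich~\cite{Gur} for finite semigroups and of Slobodskoi~\cite{Slo} for finite groups, and the Encoding Theorem of Bridson and Wilton~\cite{BW}. We need to control the subgroup generated by some distinguished letters, so we give a direct construction. It uses Post's simulation of machines by semigroup relations~\cite{Post}, a pigeonhole argument of Gurevich's type, and the mitosis relation of Baumslag, Dyer and Heller~\cite{BDH}.

\section{Preliminaries}

We fix here our terminology and state the results that are used without proof. General references are~\cite{Alm02,RS} for pseudovarieties and~\cite{RZ} for profinite groups.

Alphabets are finite and non-empty. We write $\om{A}{\Se}$ for the free profinite semigroup on $A$, $F_A$ for the free group, $\hF_A=\om{A}{\G}$ for the free profinite group, and $p_\G:\om{A}{\Se}\to\hF_A$ for the natural projection. A homomorphism from $F_A$ to a finite group is identified with its continuous extension to $\hF_A$. If $A\subseteq B$, then $\hF_A$ is a retract of $\hF_B$. In a group, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The terms of the lower central series of $G$ are denoted $\gamma_j(G)$, and are taken to be closed when $G$ is profinite.

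Let $\Sigma$ be a finite system of equations between words, or between terms in an implicit signature $\sigma$, in a set $X$ of variables. \emph{Constraints} over $A$ are given by a rational language $L_x\subseteq A^+$ for each $x\in X$. A \emph{$\V$-solution} is a mapping $\eta:X\to\om{A}{\Se}$ such that $\eta x\in\overline{L_x}$ for all $x$ and $\V\models\eta u=\eta v$ for all $(u=v)\in\Sigma$. The pseudovariety $\V$ is \emph{$\sigma$-reducible relatively to $\Sigma$} if, for all constraints, the existence of a $\V$-solution implies the existence of one whose values are given by $\sigma$-terms over $A$. It is \emph{completely $\sigma$-reducible} if this holds for every finite system of equations between $\sigma$-terms. An implicit operation is \emph{computable} (from a set of integers) if an algorithm (with that set as oracle) evaluates it in every finite semigroup. Complete tameness requires, among other things, complete reducibility for a signature of computable operations.

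A \emph{group system over $A$} is a finite set $\Sigma(\mathbf x,\mathbf y)$ of equations between group words in the letters of $A$ and in unknowns $\mathbf x=(x_1,\dots,x_k)$ and $\mathbf y$. The sets
\[
\{\mathbf z\in\hF_A^{\,k}:\ \Sigma(\mathbf z,\mathbf y)\text{ has a solution }\mathbf y\text{ in }\hF_A\}
\]
are called \emph{Diophantine in $\hF_A$}. By compactness, $\Sigma(\mathbf z,\mathbf y)$ is solvable in $\hF_A$ if and only if it is solvable in every finite continuous quotient of $\hF_A$.

Let $k\geq1$ and let $Y=A\cup\{\xi_1,\dots,\xi_k\}$, where the $\xi_j$ are new letters. A homomorphism $\varphi$ from $F_Y$ to a finite group determines the \emph{basic set}
\[
K(\varphi)=\{\mathbf z\in\hF_A^{\,k}:\ \varphi z_j=\varphi\xi_j\text{ for }j=1,\dots,k\}.
\]
The empty set is basic, and every clopen set is, effectively, a finite union of basic sets. A set $C\subseteq\hF_A^{\,k}$ is \emph{effectively closed} if its complement is the union of a recursively enumerable family of basic sets, finite groups being given by their tables. Equivalently, its complement is $\bigcup_{n\geq0}K(\varphi_n)$ for a computable sequence $(\varphi_n)_n$.

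For a finite group $G$, let $G_0$ be the intersection of the normal subgroups with almost simple quotient. Thus $G_0=G$ if $G$ is solvable. The following statement is contained in Theorems~1.1 and~1.2 of~\cite{NS}.

\begin{theorem}[Nikolov and Segal]\label{t:NS}
There is a polynomial $f$ with positive integer coefficients such that the following hold for every finite group $G$ generated by $d$ elements and all $y_1,\dots,y_k\in G$.
\begin{enumerate}
\item If $G=G_0\langle y_1,\dots,y_k\rangle=G'\langle y_1,\dots,y_k\rangle$, then $G$ is generated by a family consisting of $f(k,d)$ conjugates of each $y_i$.
\item If $G=\langle y_1,\dots,y_k\rangle$ and $H$ is normal in $G$, then each element of $[H,G]$ is a product of at most $f(k,d)$ elements $[h,y_i^{\pm1}]$ with $h\in H$.
\end{enumerate}
\end{theorem}

By a \emph{simple group} we always mean a finite non-abelian one. Part $(a)$ of the next theorem is~\cite[Theorem~1.1]{LS}. Part $(b)$ follows from it, since in bounded rank every proper subgroup of $S$ has index at least $|S|^\varepsilon$ for a fixed $\varepsilon>0$. This last fact and part $(c)$ are recorded in~\cite[Section~1.3.2]{NS}.

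\begin{theorem}\label{t:LS}
Let $S$ be a simple group and let $C\neq\{1\}$ be a conjugacy class of $S$.
\begin{enumerate}
\item $C^m=S$ for all $m\geq c_0\log|S|/\log|C|$, where $c_0$ is an absolute constant.
\item If $S$ is of Lie type, then $C^m=S$ for all $m$ exceeding a bound that depends only on the rank of $S$.
\item $\mathrm{Out}(S)$ is solvable of derived length at most $3$.
\end{enumerate}
\end{theorem}

We denote by $\mathbb U$ Hall's universal group~\cite{Hall}. It is locally finite, it contains a copy of every finite group, and every isomorphism between two of its finite subgroups is induced by a conjugation. It therefore has the \emph{extension property}: if $H\leq K$ are finite groups, then every embedding $H\to\mathbb U$ extends to an embedding $K\to\mathbb U$.

Finally, we need a simple case of the known description of centralizers in free profinite groups. Let $\mathrm{UT}_n$ denote the upper unitriangular group and $E_{ij}$ the matrix units.

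\begin{lemma}\label{l:cent}
Let $u\in\hF_A$. Suppose that $\chi u=1+E_{1n}$ for some continuous homomorphism $\chi:\hF_A\to\mathrm{UT}_n(\hZ)$ with $n\geq2$. Then the centralizer of $u$ is $\{u^\lambda:\lambda\in\hZ\}$. This applies in particular to every letter $u\in A$.
\end{lemma}
\begin{proof}
Closed pro-$p$ subgroups of $\hF_A$ are free pro-$p$ groups~\cite[Sections~7.6 and~7.7]{RZ}, so closed abelian subgroups are procyclic. Hence, if $v$ commutes with $u$, then $u=h^\mu$ and $v=h^\nu$ for some $h\in\hF_A$ and $\mu,\nu\in\hZ$. The only $p$-th root of $1+E_{1n}$ in $\mathrm{UT}_n(\mathbb Q_p)$ is $1+E_{1n}/p$, which is not integral. So no prime divides $\mu$. Thus $\mu$ is a unit and $v=u^{\nu/\mu}$. For a letter, take $n=2$.
\end{proof}

\section{Products of conjugates in simple groups}

The number of conjugates of a non-trivial element that are needed to cover a simple group is unbounded. The next proposition shows that a bounded number of them is nevertheless enough to turn an element with trivial $2$-part into one whose $2$-part has a large conjugacy class.

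\begin{proposition}\label{p:simple}
There is an integer $c$ such that every simple group $S$ contains elements $x_S$ and $y_S$ with the following properties:
\begin{enumerate}
\item the order of $x_S$ is odd and the order of $y_S$ is a power of $2$;
\item every element of $S$ is a product of exactly $c$ conjugates of $y_S$;
\item for every $\rho\in S\setminus\{1\}$, the element $x_S^{-1}y_S$ is a product of at most $c$ conjugates of $\rho^{\pm1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The properties persist when $c$ increases, so we may treat finitely many families separately. For groups of Lie type of bounded rank, and for any finite set of simple groups, take $x_S=1$ and an involution $y_S$, and apply Theorem~\ref{t:LS}. By the classification, it remains to consider alternating groups of large degree and classical groups of large dimension.

For a large integer $m$, let $e$ be the largest power of $2$ with $2e+1\leq m$, so that $m\leq4e$. In $\Alt(m)$ put
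\[
y=(1,\dots,e)(e+1,\dots,2e),\qquad x=y\,(1,\,e+1,\,2e+1),\qquad\tau=x^{-1}y .
\]
Then $x$ is a cycle of length $2e+1$, $y$ has order $e$ and $\tau$ is a $3$-cycle. In both remaining cases we take $x_S=x$ and $y_S=y$, so that $(a)$ holds.

Suppose first that $S=\Alt(m)$. The class of $y$ has at least $(2e)!/(4e^2)$ elements and $|S|\leq(4e)!$, so $(b)$ follows from Theorem~\ref{t:LS}$(a)$. For $(c)$, replace $\rho$ by a conjugate such that $h=[\rho,\tau]\neq1$. Then $h$ is a product of two conjugates of $\rho^{\pm1}$. Since $h=(\tau^{-1})^\rho\tau$, both $h$ and $\tau$ lie in one copy of $\Alt(6)$. Hence $\tau$ is a product of a bounded number of conjugates of $h$.

Suppose now that $S$ is classical. We use standard facts from~\cite[Chapter~2]{KL}. There is a vector space $V$ of large dimension $n$ over a finite field $K$, carrying either the zero form or a non-degenerate symplectic, hermitian or quadratic form, such that $S$ is the quotient of $\Omega(V)$ by its centre. Here $\Omega(V)$ denotes the derived subgroup of the isometry group. It is quasisimple and its centre consists of scalars.

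Let $m=\lfloor n/2\rfloor-1$. The group $\mathrm{SL}_m(K)$ embeds in $\Omega(V)$. In the linear case it acts on an $m$-dimensional subspace and fixes a complement pointwise. In the other cases it acts on a pair of opposite totally singular $m$-dimensional subspaces and fixes their orthogonal complement pointwise. It fixes a non-zero vector, so it also embeds in $S$. We regard $\Alt(m)$ as a group of permutation matrices in $\mathrm{SL}_m(K)$.

The space $K^{2e}$ is a free $K\langle y\rangle$-module of rank $2$, so the centralizer of $y$ in the algebra of $2e\times2e$ matrices has dimension $4e$. As $|\mathrm{SL}_{2e}(K)|\geq|K|^{e(2e-1)}$, the class of $y$ in $S$ has at least $|K|^{e(2e-5)}$ elements. Since $|S|\leq|K|^{n^2}$ and $n\leq8e+3$, Theorem~\ref{t:LS}$(a)$ gives $(b)$.

For $(c)$, lift $\rho$ to $\Omega(V)$. Its conjugates generate $\Omega(V)$, so we may assume that $h=[\rho,\tau]\neq1$. Let $E\leq\Alt(m)$ be the alternating group on five points that include those moved by $\tau$. The group $J=\langle E,E^\rho\rangle$ is perfect and contains $h$. The subspace $[V,J]=\sum_{g\in J}V(g-1)$ has dimension at most $20$, and the fixed space of $J$ has codimension at most $20$.

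There is a decomposition $V=U\oplus U'$ in which $\dim U=42$, $U\supseteq[V,J]$ and $J$ fixes $U'$ pointwise. Indeed, in the linear case let $U$ contain $[V,J]$ and a complement of the fixed space, and choose $U'$ inside the fixed space. In the other cases, $[V,J]$ lies in a non-degenerate subspace of dimension at most $40$, hence in a non-degenerate subspace $U$ of dimension $42$, and we take $U'=U^\perp$.

Since $J$ is perfect, we have $J\leq\Omega(U)\leq\Omega(V)$. The element $h$ is not central in $\Omega(U)$, because it is non-trivial and fixes a non-zero vector of $U$. By Theorem~\ref{t:LS}$(b)$, every element of $\Omega(U)$ is, up to a central factor, a product of $c_1$ conjugates of $h$, where $c_1$ is an absolute constant. So every commutator in $\Omega(U)$ is a product of $2c_1$ conjugates of $h^{\pm1}$. As $\tau$ is a commutator in $E$, it is a product of $4c_1$ conjugates of $\rho^{\pm1}$.
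\end{proof}

\section{Equations for normal generation}

For a tuple $\mathbf y=(y_1,\dots,y_k)$ in a group $G$, let $P_m(\mathbf y)$ be the set of all elements
\[
\prod_{\ell=1}^m\prod_{i=1}^k\,[y_i,g_{\ell i}]^{h_{\ell i}}\,[g'_{\ell i},y_i]^{h'_{\ell i}},
\]
where the \emph{auxiliary entries} $g_{\ell i},h_{\ell i},g'_{\ell i},h'_{\ell i}$ range over $G$. Membership in $P_m(\mathbf y)$ is expressed by an equation. The set $P_m(\mathbf y)$ lies in the normal closure of $\mathbf y$. Since factors may be trivial and $[g,y^{-1}]=[y,g]^{y^{-1}}$, it contains every product of at most $m$ conjugates of elements $[y_i,g]^{\pm1}$ or $[g,y_i^{\pm1}]$.

\begin{lemma}\label{l:gamma}
Given $B$ and $j$, one can compute a group word in the letters of $B$ and some unknowns whose set of values is $\gamma_j(G)$, whenever $G$ is $\hF_B$ or a finite continuous quotient of $\hF_B$.
\end{lemma}
\begin{proof}
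For finite quotients, use induction on $j$ and Theorem~\ref{t:NS}$(b)$ with $H=\gamma_{j-1}(G)$ and the generating set $B$, inserting trivial factors to obtain a fixed pattern. The case of $\hF_B$ follows by compactness.
\end{proof}

\begin{lemma}\label{l:socle}
Let $G$ be a finite group and let $T=G'''G_0$. Then $T/G_0$ is a direct product of simple groups, each of which is normal in $G/G_0$.
\end{lemma}
\begin{proof}
We may assume that $G_0=1$. Then $G$ is a subdirect product of almost simple groups, with socles $S_i$. By Theorem~\ref{t:LS}$(c)$, $T$ is a subdirect product of the $S_i$, and hence a direct product of simple groups. A given factor $S$ of $T$ projects onto some $S_i$. The kernel of $T\to S_i$ is normal in $G$, and it is the product of the other factors. So its centralizer in $T$, which is $S$, is normal in $G$.
\end{proof}

\begin{proposition}\label{p:normal}
Let $B=\{b_1,\dots,b_d\}$ with $d\geq8$, and let $k\geq1$. One can compute a group system $\Sigma(\mathbf x,\mathbf y)$ over $B$ such that, for every $\mathbf r\in\hF_B^{\,k}$ with closed normal closure $R$,
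\begin{enumerate}
\item if $\Sigma(\mathbf r,\mathbf y)$ is solvable in $\hF_B$, then $\hF_B/R$ is abelian;
\item if $R=\hF_B$, then $\Sigma(\mathbf r,\mathbf y)$ is solvable in $\hF_B$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $c$ be as in Proposition~\ref{p:simple}. Put $k_1=kf(k,d)+d$, $k_2=k_1f(k_1,d)$, $m=f(k_2,d)$ and
\[
u_0=\bigl[\,[[b_1,b_2],[b_3,b_4]],\,[[b_5,b_6],[b_7,b_8]]\,\bigr].
\]
The system has unknowns $u,u',v,v'$ and $\mathbf s=(s_1,\dots,s_d)$, together with those needed to write the following conditions as equations:
\begin{gather}
u_0^{-1}u,\ \ u_0^{-1}u',\ \ v^{-1}v'\in\gamma_9,\qquad[u,v]=[u',v']=1,\label{e:1}\\
u^{-1}u'\in P_c(\mathbf r),\label{e:2}\\
s_1,\dots,s_d\in P_c(v^{-1}v'),\label{e:3}\\
[b_i,b_j]\in P_m(\mathbf r,\mathbf s)\qquad(1\leq i<j\leq d).\label{e:4}
\end{gather}

$(a)$ Consider a solution in $\hF_B$. Let $\chi:\hF_B\to\mathrm{UT}_9(\hZ)$ send $b_i$ to $1+E_{i,i+1}$ for $i\leq8$ and the other letters to $1$. Then $\chi$ is trivial on $\gamma_9(\hF_B)$, so $\chi u=\chi u'=\chi u_0=1+E_{19}$. By Lemma~\ref{l:cent}, $v=u^\lambda$ and $v'=u'^{\lambda'}$ for some $\lambda,\lambda'\in\hZ$. From $\chi v=\chi v'$ we get $\lambda=\lambda'$. Modulo $R$ we have $u=u'$ by~\eqref{e:2}, whence $v=v'$. Then all $s_i$ lie in $R$ by~\eqref{e:3}, and all $[b_i,b_j]$ lie in $R$ by~\eqref{e:4}.

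$(b)$ It suffices to solve the system in a finite continuous quotient $G$ of $\hF_B$. We keep the same names for the images of $b_i$, $r_i$ and $u_0$. Let $\Gamma=\gamma_9(G)$, and write $\bar T=T/G_0=\prod S$ as in Lemma~\ref{l:socle}. As $\bar T$ is perfect, it lies in $\gamma_9(G/G_0)$, so $\Gamma\cap T$ maps onto $\bar T$. Since $u_0\in G'''\leq T$, there is $u\in u_0(\Gamma\cap T)$ whose image in $\bar T$ is $(x_S)_S$.

Let $S$ be a factor of $\bar T$. Its centralizer in $G/G_0$ is a proper normal subgroup, so it omits some $r_i$. Hence $\rho=[r_i,g]$ is a non-trivial element of $S$ for some $g\in S$. By Proposition~\ref{p:simple}$(c)$, the element $x_S^{-1}y_S$ belongs to $P_c(\mathbf r)$, computed in $G/G_0$ with all auxiliary entries in $S$.

The factors of $\bar T$ are normal in $G/G_0$. Therefore, when the auxiliary entries lie in $\bar T$, the product defining $P_c(\mathbf r)$ is evaluated coordinatewise. So $(x_S^{-1}y_S)_S$ belongs to $P_c(\mathbf r)$ with auxiliary entries in $\bar T$. Lifting these entries to $\Gamma\cap T$, we obtain $\pi\in P_c(\mathbf r)\cap\Gamma$ such that $u'=u\pi$ has image $(y_S)_S$. This gives~\eqref{e:2}.

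Let $v$ and $v'$ be the $2$-parts of $u$ and $u'$. They are powers of $u$ and $u'$ respectively, and taking $2$-parts commutes with homomorphisms. Since $u$ and $u'$ agree modulo $\Gamma$, so do $v$ and $v'$, and~\eqref{e:1} holds. Moreover, by Proposition~\ref{p:simple}$(a)$, the image of $v^{-1}v'$ in $G/G_0$ is $y=(y_S)_S$. By Proposition~\ref{p:simple}$(b)$, every element of $\bar T$ has the form $y^{-c}y^{g_1}\cdots y^{g_c}$. As $y^g=y[y,g]$, this is a product of conjugates of $[y,g_1],\dots,[y,g_c]$. Hence every element of $T$ is congruent modulo $G_0$ to an element of $P_c(v^{-1}v')$.

Since $\mathbf r$ normally generates $G$, we have $G=G'\langle\mathbf r\rangle$. Apply Theorem~\ref{t:NS}$(a)$ to the solvable group $G/T$. It gives a subgroup $H$, generated by $f(k,d)$ conjugates of each $r_i$, with $G=HT$. By the previous paragraph we may choose $s_i\in P_c(v^{-1}v')$ with $b_i\in Hs_iG_0$, and this gives~\eqref{e:3}. The $k_1$ elements formed by the generators of $H$ and the $s_i$ generate $G$ modulo $G_0$, and also modulo $G'$. By Theorem~\ref{t:NS}$(a)$, the group $G$ is generated by $k_2$ conjugates of entries of $(\mathbf r,\mathbf s)$. Theorem~\ref{t:NS}$(b)$ now shows that $G'\subseteq P_m(\mathbf r,\mathbf s)$, which gives~\eqref{e:4}.
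\end{proof}

\section{Transforming computable sequences into finite presentations}

Throughout this section, $Y$ is an alphabet and $(\varphi_n:F_Y\to Q_n)_{n\geq0}$ is a computable sequence of homomorphisms to finite groups. Our purpose is to encode this sequence in the finite quotients of one finitely presented group. All constructions are effective in a program for the sequence. We begin with monoids, and write $\widetilde Y=Y\cup Y^{-1}$.

\begin{lemma}\label{l:monoid}
One can compute an alphabet $W\supseteq\widetilde Y$, words $w_0,w_1\in W^+$ and a finite set $\mathcal R$ of relations over $W$ with the following properties.
\begin{enumerate}
\item For every $N$ there is a homomorphism $\mu$ from $W^*$ to a finite monoid with zero which satisfies $\mathcal R$, such that $\mu w_1=0\neq\mu w_0$ and $\mu v=1$ for all $v\in\widetilde Y^*$ with $\varphi_Nv=1$.
\item Let $\sim$ be a congruence of finite index on $W^*$ containing $\mathcal R$, such that $w_0\not\sim w_1$ and $w_1u\sim w_1$ for all $u\in W^*$. Then there is $N$ such that $\varphi_Nv=1$ for all $v\in\widetilde Y^*$ with $v\sim1$.
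\end{enumerate}
\end{lemma}
\begin{proof}
Encode the pairs $(n,g)$ with $g\in Q_n$, injectively and effectively, by a decidable set of words $\langle n,g\rangle$ over $\{\mathtt 0,\mathtt 1\}$. We arrange that the first letter is $\mathtt 1$ exactly when $g\neq1$. Put
\[
f_y(n,g)=(n,\,g\,\varphi_ny)\quad(y\in\widetilde Y),\qquad f_*(n,g)=(n+1,1)\quad\text{if }g\neq1,
\]
and leave $f_*(n,1)$ undefined.

We use a deterministic one-tape Turing machine with blank $\square$, end markers $\lend$ and $\rend$, a state $q$, and entry states $q_i$ for $i\in\widetilde Y\cup\{*\}$. A \emph{configuration} is a word $\lend upv\rend$, where $p$ is a state and $u,v$ are tape words. The configurations $\lend q\langle n,g\rangle\square^j\rend$, with $j\geq0$, are said to be \emph{resting} for $(n,g)$. We require the following.
\begin{enumerate}[label=(M\arabic*)]
\item The moves are given by finitely many rules $\ell\to r$ with $|\ell|\leq|r|$. Applying a rule to a configuration, in either direction, gives a configuration. At most one move is possible from each configuration, and none in state $q$.
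\item The run from $\lend q_iv\rend$ reaches state $q$ if and only if $v=\langle n,g\rangle\square^j$ for a pair such that $f_i(n,g)$ is defined. It then ends in a resting configuration for $f_i(n,g)$. The final length is at most the maximum of the initial length and a number $s_i(n,g)$ independent of $j$.
\end{enumerate}
Such a machine first scans its tape to check that all blanks come at the end. It then decodes the input and computes $f_i$ in the usual way, inserting a blank before $\rend$ whenever it needs a new cell and never deleting a cell.

Let $\Delta$ be the alphabet of configurations. The alphabet $W$ is the disjoint union of three \emph{blocks}: $\Delta$, $\widetilde Y\cup\{\lm,\rma\}$ and $\{\#\}$. The relations in $\mathcal R$ say that letters from different blocks commute, that $\ell=r$ for each rule, and that
\begin{align}
\lend q\,\lm y&=\lend q_y\,\lm\qquad(y\in\widetilde Y),\label{e:r1}\\
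\lend q\,\mathtt 1\,\lm\rma&=\lend q_*\mathtt 1\,\lm\rma\,\#.\label{e:r2}
\end{align}
Put $\alpha_0=\lend q\langle0,1\rangle\rend$, $w_0=\alpha_0\lm\rma$ and $w_1=w_0\#$.

We first prove $(b)$. Let $\alpha$ be resting for $(n,g)$. By~\eqref{e:r1} and (M2), $\alpha\lm y\sim\alpha'\lm$ with $\alpha'$ resting for $(n,g\,\varphi_ny)$. If $g\neq1$, then~\eqref{e:r2} gives $\alpha\lm\rma\sim\alpha''\lm\rma\#$ with $\alpha''$ resting for $(n+1,1)$. Suppose that for every $n$ there is $v_n\in\widetilde Y^*$ with $v_n\sim1$ and $\varphi_nv_n\neq1$. If $\alpha_n$ is resting for $(n,1)$, then
\[
\alpha_n\lm\rma\sim\alpha_n\lm v_n\rma\sim\alpha_{n+1}\lm\rma\#
\]
for some $\alpha_{n+1}$ resting for $(n+1,1)$. Hence $w_0\sim\alpha_n\lm\rma\#^n$ for all $n$. Since $\sim$ has finite index, $\#^n\sim\#^{n+j}$ for some $n$ and some $j\geq1$. Thus $w_0\sim w_0\#^j\sim w_1$, a contradiction.

To prove $(a)$, fix $N$. Let $s$ be an upper bound for $|\alpha_0|$ and for all $s_i(n,g)$ with $n\leq N$. Say that a configuration has \emph{value} $(n,g)$ if its run, which may be empty, ends in a resting configuration for $(n,g)$ of length at most $s$. By (M1), only finitely many configurations have a value. Also, two configurations related by a move have the same value, or both have none.

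Let $L$ be the set of words over $W$ for which there are $n\leq N$, $g\in Q_n$ and $v\in\widetilde Y^*$ such that:
\begin{itemize}
\item the projection on the first block is a configuration of value $(n,g)$;
\item the projection on the second block belongs to $\widetilde Y^*\lm v\rma\widetilde Y^*$;
\item the projection on the third block is $\#^n$;
\item if $n=N$, then $g\,\varphi_Nv=1$.
\end{itemize}
The language $L$ is rational and contains $w_0$. Let $\mu$ be its syntactic homomorphism. We check that replacing one side of a relation by the other, in any context, preserves membership in $L$. This is clear for the commutations and for the rules.

For the other two relations, it suffices to consider contexts in which the first projections are configurations $\alpha=\lend qu\rend$ and $\alpha'=\lend q_iu\rend$. In~\eqref{e:r1}, condition (M2) and the choice of $s$ show that, for $n\leq N$, $\alpha$ has value $(n,g)$ if and only if $\alpha'$ has value $(n,g\,\varphi_ny)$. The word between $\lm$ and $\rma$ loses its first letter $y$, so the last condition is preserved as well.

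In~\eqref{e:r2}, the word $v$ is empty and $u$ begins with $\mathtt 1$. So the word containing the left side is in $L$ if and only if $\alpha$ has a value $(n,g)$ with $n<N$ and the context contains exactly $n$ letters $\#$. Here necessarily $g\neq1$, which is what excludes $n=N$. By (M2), this holds if and only if $\alpha'$ has value $(n+1,1)$ with $n+1\leq N$ and the context contains exactly $n$ letters $\#$. That is the condition for the word containing the right side to be in $L$. Hence $\mu$ satisfies $\mathcal R$.

Inserting or deleting a factor $v\in\widetilde Y^*$ with $\varphi_Nv=1$ preserves membership in $L$, so $\mu v=1$. Finally, a word of $L$ with the factor $w_0$ has first projection $\alpha_0$, of value $(0,1)$, and therefore contains no $\#$. So $w_1$ is not a factor of any word of $L$, and $\mu w_1=0\neq\mu w_0$.
\end{proof}

We next pass from monoids to groups. A \emph{finite model} of a group presentation $\langle Z\mid R\rangle$ is a homomorphism $\psi$ from $F_Z$ onto a finite group such that $\psi R=\{1\}$.

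\begin{lemma}\label{l:group}
One can compute a finite group presentation $\langle Z\mid R\rangle$ with $Z\supseteq Y$ and a word $w\in F_Z$ such that
\begin{enumerate}
\item for every $N$ there is a finite model $\psi$ with $\psi w\neq1$ and $\ker\varphi_N\subseteq\ker\psi$;
\item for every finite model $\psi$ with $\psi w\neq1$ there is $N$ with $F_Y\cap\ker\psi\subseteq\ker\varphi_N$.
\end{enumerate}
\end{lemma}
\begin{proof}
With the notation of Lemma~\ref{l:monoid}, let $W_0=W\setminus\widetilde Y$. Using new letters, put
\[
Z_0=Y\cup W_0\cup\{b\},\qquad Z=Z_0\cup\{e\}\cup\{s_m:m\in W\}.
\]
Define a right action of $W^*$ on the set $F_{Z_0}$ by
\[
h\cdot m=h^m\quad(m\in\widetilde Y),\qquad h\cdot m=h^mh^{-2}\quad(m\in W_0).
\]
For $m\in W$, let $\theta_m$ be the endomorphism of $F_{Z_0}$ that sends $b$ to $b\cdot m$ and fixes the other letters. Then $\theta_m(b\cdot u)=b\cdot mu$ for all $u\in W^*$. We put $w=b\cdot w_0$ and take the relations
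\begin{gather}
[h,k^e]=1,\qquad h^{s_m}=h\,(\theta_mh)^e\qquad(h,k\in Z_0,\ m\in W),\label{e:g1}\\
b\cdot w_1=1,\qquad b\cdot u=b\cdot u'\qquad((u=u')\in\mathcal R).\label{e:g2}
\end{gather}

$(b)$ In a model $\psi$, the first relations in~\eqref{e:g1} make both sides of the second ones multiplicative in $h$. So the second ones hold for all $h\in F_{Z_0}$, and $\psi h=1$ implies $\psi\theta_mh=1$. Define $u\sim u'$ by $\psi(b\cdot u)=\psi(b\cdot u')$. This is a right congruence of finite index on $W^*$, and by the previous observation it is also a left congruence. By~\eqref{e:g2} and $\psi w\neq1$, it satisfies the hypotheses of Lemma~\ref{l:monoid}$(b)$. If $v\in\widetilde Y^*$ and $\psi v=1$, then $\psi(b\cdot v)=\psi(b^v)=\psi b$, so $v\sim1$. The assertion follows.

$(a)$ Let $\mu:W^*\to M$ be given by Lemma~\ref{l:monoid}$(a)$. For a prime $p$, let $\Lambda$ be the monoid algebra of $M$ over $\mathbb F_p$, with the zero of $M$ identified with $0$. For $y\in Y$, the element $\mu y$ is a unit with inverse $\mu(y^{-1})$. Each $\mu m$ is annihilated by a polynomial $X^i(X^j-1)$ with $j\geq1$. Choose $p$ so large that $-2$ is a root of none of these finitely many polynomials modulo $p$. Then each $2+\mu m$ is a unit.

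Let $H=\Lambda\rtimes\Lambda^\times$, where conjugation by a unit acts on the additive group $\Lambda$ as right multiplication. Define $\psi:F_{Z_0}\to H$ as follows. The letter $b$ goes to the element $1_\Lambda$ of the additive group. A letter $y\in Y$ goes to $\mu y\in\Lambda^\times$, and a letter $m\in W_0$ goes to $2+\mu m\in\Lambda^\times$. By induction on $|u|$, the element $\psi(b\cdot u)$ is $\mu u$, regarded in the additive group. So~\eqref{e:g2} holds, $\psi w\neq1$, and $\ker\varphi_N\subseteq\ker\psi$.

Left multiplication by $\mu m$ on $\Lambda$, together with the identity on $\Lambda^\times$, defines an endomorphism $\bar\theta_m$ of $H$ with $\psi\theta_m=\bar\theta_m\psi$. Embed $H\times H$ in $\mathbb U$ and identify $H$ with the first factor. Choose $\psi e$ and $\psi s_m$ in $\mathbb U$ so that they induce, by conjugation, the embeddings $(h,1)\mapsto(1,h)$ and $(h,1)\mapsto(h,\bar\theta_mh)$. Then~\eqref{e:g1} holds. The image of $\psi$ is finite because $\mathbb U$ is locally finite.
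\end{proof}

The last step removes the inequation $w\neq1$. It is a version of the Encoding Theorem of~\cite{BW} in which the given finite model is preserved.

\begin{proposition}\label{p:pres}
One can compute a finite group presentation $\langle B\mid R'\rangle$ with $B\supseteq Y$ and $|B|\geq8$ such that
\begin{enumerate}
\item for every $N$ there is a finite model $\psi$ with non-abelian image and $\ker\varphi_N\subseteq\ker\psi$;
\item for every finite model $\psi$ with non-trivial image there is $N$ with $F_Y\cap\ker\psi\subseteq\ker\varphi_N$.
\end{enumerate}
\end{proposition}
\begin{proof}
Start from Lemma~\ref{l:group}. In $\Alt(6)$, the involutions $\alpha=(12)(34)$ and $\beta=(23)(56)$ have a product of order $4$. Let $B$ consist of $Z$, a new letter $z$, and letters $g_i$ for $g\in\Alt(6)$ and $i=1,2,3$. Add to $R$ the relations
\[
(gg')_i=g_ig'_i,\qquad\alpha_i=[w,z],\qquad h^{\beta_3}=h^{\beta_1}h^{\beta_2},
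\]
for all $g,g'\in\Alt(6)$, $i\in\{1,2,3\}$ and $h\in Z\cup\{z\}$.

$(b)$ Suppose that a model satisfies $\psi w=1$. Then each homomorphism $g\mapsto\psi g_i$ kills $\alpha$, and so is trivial, as $\Alt(6)$ is simple. The last relations become $h=h^2$, and the whole image is trivial. Hence a model with non-trivial image has $\psi w\neq1$, and Lemma~\ref{l:group}$(b)$ applies.

$(a)$ Let $\psi$ be given by Lemma~\ref{l:group}$(a)$, with its image embedded in $\mathbb U$. We use the extension property repeatedly. In the wreath product $C_2\wr\langle\psi w\rangle$, the commutator of $\psi w$ with a generator of one coordinate of the base is an involution. So we may choose $\psi z\in\mathbb U$ such that $s=[\psi w,\psi z]$ is an involution.

Let $H$ be the finite group $\psi F_{Z\cup\{z\}}$, and embed $H^3$ in $\mathbb U$ with $H$ as first factor. Put
\[
\iota_1h=(1,h,1),\qquad\iota_2h=(1,1,h),\qquad\iota_3h=(1,h,h).
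\]
Each subgroup $H\times\iota_iH$ is a copy of the base of $H\wr C_2$. So there are involutions $e_i\in\mathbb U$ with $h^{e_i}=\iota_ih$ for all $h\in H$. In particular, $h^{e_3}=h^{e_1}h^{e_2}$. The element $(se_i)^2=s\,\iota_is$ has order $2$, so $se_i$ has order $4$. Thus $\alpha\mapsto s$, $\beta\mapsto e_i$ defines an embedding of the dihedral group $\langle\alpha,\beta\rangle$. Extend it to an embedding $g\mapsto\psi g_i$ of $\Alt(6)$ in $\mathbb U$. All relations now hold, and the image of $\psi$ is finite and non-abelian.
\end{proof}

\section{Sets defined by equations modulo $\G$}

The two constructions can now be combined. Let $t$ be a letter not in $A$. The \emph{trace} of a set of $k$-tuples is its intersection with $\hF_A^{\,k}$. We first show that one auxiliary letter does the work of any number.

\begin{lemma}\label{l:letter}
Let $B\supseteq A$. From a Diophantine set in $\hF_B$ one can compute a Diophantine set in $\hF_{A\cup\{t\}}$ with the same trace.
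\end{lemma}
\begin{proof}
Let $n=|B|$ and let $K$ be the kernel of the homomorphism $\hF_{A\cup\{t\}}\to\Z/n\Z$ that sends $t$ to $1$ and $A$ to $0$. It is the free profinite group on the Schreier basis formed by $t^n$ and the elements $t^iat^{-i}$, with $a\in A$ and $0\leq i<n$. Identify $B$ with a subset of this basis, keeping $A$ fixed. Then $\hF_B$ is a retract of $K$. So a group system over $B$ with parameters in $\hF_A$ is solvable in $\hF_B$ if and only if it is solvable in $K$.

It remains to express by equations that the unknowns lie in $K$. By Lemma~\ref{l:cent}, $K$ consists of the elements $g^n\bigl(\prod_{a\in A}g_a\bigr)h$, where $g$ is arbitrary, $[g_a,a]=1$ and $h\in\gamma_2(\hF_{A\cup\{t\}})$. Lemma~\ref{l:gamma} concludes the proof.
\end{proof}

\begin{theorem}\label{t:main}
A subset $C$ of $\hF_A^{\,k}$ is effectively closed if and only if it is the trace of a Diophantine set in $\hF_{A\cup\{t\}}$. Each of the two descriptions of $C$ can be computed from the other.
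\end{theorem}
\begin{proof}
Suppose that $C$ is the trace of the set defined by $\Sigma$. By compactness, a tuple $\mathbf z\in\hF_A^{\,k}$ lies outside $C$ if and only if there is a homomorphism $\psi$ from $F_{A\cup\{t\}}$ onto a finite group $Q$ such that $\Sigma(\psi\mathbf z,\mathbf y)$ is unsolvable in $Q$. The pairs $(\psi,\mathbf g)$, with $\mathbf g\in Q^k$, for which $\Sigma(\mathbf g,\mathbf y)$ is unsolvable in $Q$ can be enumerated. Each of them describes the basic set $\{\mathbf z:\psi\mathbf z=\mathbf g\}$. Hence $C$ is effectively closed.

Conversely, let the complement of $C$ be $\bigcup_nK(\varphi_n)$, where $(\varphi_n)_n$ is a computable sequence of homomorphisms defined on $F_Y$ and $Y=A\cup\{\xi_1,\dots,\xi_k\}$. Let $\langle B\mid R'\rangle$ be given by Proposition~\ref{p:pres}. For $\mathbf z\in\hF_B^{\,k}$, let $\mathbf r(\mathbf z)$ be the tuple formed by the words of $R'$ and the elements $\xi_j^{-1}z_j$. Let $D$ be the set of all $\mathbf z$ for which the system of Proposition~\ref{p:normal} is solvable with parameters $\mathbf r(\mathbf z)$. Then $D$ is Diophantine in $\hF_B$. By Lemma~\ref{l:letter}, it suffices to show that its trace is $C$. Let $\mathbf z\in\hF_A^{\,k}$.

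Suppose that $\mathbf z\notin C$, say $\mathbf z\in K(\varphi_N)$, and take $\psi$ as in Proposition~\ref{p:pres}$(a)$. The restriction of $\psi$ to $F_Y$ factors through $\varphi_N$, and by continuity so does its restriction to $\hF_Y$. Hence $\psi z_j=\psi\xi_j$ for all $j$. So $\mathbf r(\mathbf z)$ vanishes in a non-abelian finite quotient of $\hF_B$. By Proposition~\ref{p:normal}$(a)$, $\mathbf z\notin D$.

Suppose now that $\mathbf z\notin D$. By Proposition~\ref{p:normal}$(b)$, there is a continuous homomorphism $\psi$ from $\hF_B$ onto a non-trivial finite group that kills $\mathbf r(\mathbf z)$. By Proposition~\ref{p:pres}$(b)$, some $\varphi_N$ factors through the restriction of $\psi$ to $\hF_Y$. Since $\psi z_j=\psi\xi_j$ for all $j$, we obtain $\mathbf z\in K(\varphi_N)$. So $\mathbf z\notin C$.
\end{proof}

In the language of rational constraints, the theorem takes the following form.

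\begin{corollary}\label{c:constraints}
A set $C\subseteq\hF_A^{\,k}$ is effectively closed if and only if there is a finite system of word equations, with constraints over some alphabet $B\supseteq A$, such that
\[
C=\{(p_\G\eta x_1,\dots,p_\G\eta x_k):\ \eta\text{ is a $\G$-solution}\}.
\]
One may always take $B=A\cup\{t\}$.
\end{corollary}
\begin{proof}
Let $C$ be effectively closed and take the group system of Theorem~\ref{t:main}. Treat each letter $b\in B=A\cup\{t\}$ as a variable with constraint $\{b\}$. Replace each inverse $v^{-1}$ by a new variable $\bar v$ subject to $v\bar vv=v$, and multiply both sides of every equation by $t$ to avoid empty words. Give $x_1,\dots,x_k$ the constraint $A^+$ and the remaining variables the constraint $B^+$. This system has the required property.

Conversely, by compactness, $\mathbf z\notin C$ if and only if there are a finite quotient $S$ of $\om{B}{\Se}$ recognizing the constraints and a group quotient $Q$ of $S$ with the following property: no assignment in $S$ that satisfies the constraints induces a solution in $Q$ in which each $x_j$ takes the value of $z_j$. These obstructions can be enumerated.
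\end{proof}

\begin{corollary}\label{c:universal}
Let $a\in A$ and $k\geq1$. There is a group system $\Sigma(x_0,\mathbf x,\mathbf y)$ over $A\cup\{t\}$ such that the traces of the sets defined by $\Sigma(a^\lambda,\mathbf x,\mathbf y)$ range over all closed subsets of $\hF_A^{\,k}$ as $\lambda$ ranges over $\hZ$, and over all effectively closed subsets as $\lambda$ ranges over $\N$.
\end{corollary}
\begin{proof}
Enumerate effectively the basic sets $K_i$, the odd primes $p_i$, and the unions $O_i$ of recursively enumerable families of basic sets. Let $\varepsilon:\hF_A\to\hZ$ send $a$ to $1$ and the other letters to $0$. Let $U$ be the set of all $(z_0,\mathbf z)$ such that, for every $i$,
\[
p_i\mid\varepsilon z_0\ \Rightarrow\ \mathbf z\notin K_i,\qquad\varepsilon z_0\equiv2^i\ (\mathrm{mod}\ 2^{i+1})\ \Rightarrow\ \mathbf z\notin O_i .
\]
This set is effectively closed, and we apply Theorem~\ref{t:main} to it. Its sections are closed, and they are effectively closed at the points $a^n$ with $n\in\N$. The section at $a^{2^i}$ is the complement of $O_i$. Given a closed set $C$, choose $\lambda$ with zero $2$-adic component such that $p_i\mid\lambda$ exactly when $K_i\cap C=\emptyset$. The section at $a^\lambda$ is then $C$.
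\end{proof}

For $A=\{a\}$ we identify $\hF_A$ with $\hZ$. By Lemma~\ref{l:cent}, the condition $x\in\hF_A$ is then the equation $[x,a]=1$, so there is no need to take traces.

\begin{corollary}\label{c:Z}
A set $C\subseteq\hZ^k$ is effectively closed if and only if $\{(a^{\lambda_1},\dots,a^{\lambda_k}):(\lambda_1,\dots,\lambda_k)\in C\}$ is Diophantine in $\hF_{\{a,t\}}$.
\end{corollary}

The letter $t$ cannot be omitted from Theorem~\ref{t:main} when $|A|=1$, since the non-empty Diophantine sets in $\hZ$ are cosets. We do not know whether it can be omitted when $|A|\geq2$.

\section{Complete reducibility of pseudovarieties containing $\G$}

In this section $B=\{a,t\}$. Let $\Sigma$ be a group system over $B$ with set of unknowns $X$, its equations being written in the form $u=1$ with $u$ non-empty. We associate with it a system $\Sigma^+$ of word equations. The variables are $a$, $t$, $e$, and $v_+,v_-$ for $v\in B\cup X$. The equations are
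\[
e^2=e,\qquad b_+=ebe\ \ (b\in B),\qquad v_+v_-=e\ \ (v\in B\cup X),\qquad\tilde u=e\ \ ((u=1)\in\Sigma),
\]
where $\tilde u$ is obtained from $u$ by writing $v_+$ for $v$ and $v_-$ for $v^{-1}$. The variables $a$ and $t$ have the constraints $\{a\}$ and $\{t\}$, and the others have the constraint $B^+$. For $\lambda\in\hZ$, we write $x^{\omega+\lambda}$ for the implicit operation $(x^{\omega+1})^\lambda$.

\begin{lemma}\label{l:lift}
If $\eta$ is a $\G$-solution of $\Sigma^+$, then $x\mapsto p_\G\eta x_+$ is a solution of $\Sigma$ in $\hF_B$. Every solution of $\Sigma$ arises in this way from an $\Se$-solution $\eta$. It can be chosen so that $\eta x_+=(\eta a_+)^{\omega+\lambda}$ whenever $x$ has the value $a^\lambda$.
\end{lemma}
\begin{proof}
In $\hF_B$ the equations force $e=1$, $b_+=b$ and $v_-=v_+^{-1}$, which proves the first assertion. For the others, let $\eta e$ be an idempotent $\epsilon$ of the minimum ideal of $\om{B}{\Se}$. Then $H=\epsilon(\om{B}{\Se})\epsilon$ is a profinite group. Let $\iota:\hF_B\to H$ be the continuous homomorphism with $\iota b=\epsilon b\epsilon$ for $b\in B$, so that $p_\G\iota$ is the identity. If $v\in B\cup X$ has the value $g$, put $\eta v_\pm=\iota(g^{\pm1})$.
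\end{proof}

We recall some notions from computability theory; see~\cite{JS,Sim}. For $P,Q\subseteq\N$, write $P\ll Q$ if every infinite binary tree computable from $P$ has an infinite path computable from $Q$. The sets $Q$ with $\emptyset\ll Q$ are those that compute a complete consistent extension of Peano arithmetic, and none of them is computable. A \emph{Turing ideal} is a non-empty family $I$ of subsets of $\N$ that contains every set computable from finitely many of its members. It is a \emph{Scott ideal} if for every $P\in I$ there is $Q\in I$ with $P\ll Q$.

Let $\mathcal E$ be the set of pairs $(P,Q)$ such that, for every $n$, the $n$-th oracle machine with oracle $P$ and input $n$ does not output the $n$-th bit of $Q$. Every $P$ occurs in such a pair, and it is a standard fact that $(P,Q)\in\mathcal E$ implies $P\ll Q$. For $\lambda\in\hZ$, let $\mathrm{d}(\lambda)$ be the set of all $n$ such that the $n$-th prime divides $\lambda$. Every $P\subseteq\N$ is $\mathrm{d}(\lambda)$ for some $\lambda$ computable from $P$: take all $p$-adic components in $\{0,1\}$. The set
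\[
C_0=\{(\lambda,\mu)\in\hZ^2:\ (\mathrm{d}(\lambda),\mathrm{d}(\mu))\in\mathcal E\}
\]
is effectively closed, because a halting computation reads only finitely many bits. Let $\Sigma_0(x_1,x_2,\mathbf y)$ be a group system that defines it in the sense of Corollary~\ref{c:Z}.

\begin{theorem}\label{t:fixed}
There is a finite system $\Sigma_1$ of word equations with the following property. If a pseudovariety $\V\supseteq\G$ is $\sigma$-reducible relatively to $\Sigma_1$, then finitely many operations of $\sigma$ together compute a complete consistent extension of Peano arithmetic.
\end{theorem}
\begin{proof}
Let $\Sigma_1$ consist of $\Sigma_0^+$ and the equation $(x_1)_+=a_+$. There is $\mu$ with $(1,\mu)\in C_0$. So, by Lemma~\ref{l:lift}, $\Sigma_1$ has an $\Se$-solution for the constraints above, and hence a $\V$-solution. Let $\eta$ be a $\V$-solution given by $\sigma$-terms. It is a $\G$-solution, so $p_\G\eta(x_2)_+=a^\nu$ with $(1,\nu)\in C_0$. Thus $\emptyset\ll\mathrm{d}(\nu)$. Evaluating the term for $\eta(x_2)_+$ in the cyclic groups of prime order computes $\mathrm{d}(\nu)$, and it uses only finitely many operations of $\sigma$.
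\end{proof}

For a Turing ideal $I$, let $\sigma_I$ be the signature of all implicit operations that are computable from some member of $I$.

\begin{theorem}\label{t:scott}
Let $\V$ be a recursively enumerable pseudovariety containing $\G$ and let $I$ be a Turing ideal. Then $\V$ is completely $\sigma_I$-reducible if and only if $I$ is a Scott ideal.
\end{theorem}
\begin{proof}
Suppose that $\V$ is completely $\sigma_I$-reducible and let $P\in I$. Choose $\lambda$ computable from $P$ with $\mathrm{d}(\lambda)=P$. The operation $x^{\omega+\lambda}$ belongs to $\sigma_I$. Add to $\Sigma_0^+$ the equation $(x_1)_+=(a_+)^{\omega+\lambda}$. By Lemma~\ref{l:lift}, the resulting system has an $\Se$-solution, and hence a $\V$-solution $\eta$ given by $\sigma_I$-terms. As in the previous proof, $p_\G\eta(x_2)_+=a^\nu$, where $P\ll\mathrm{d}(\nu)$ and $\mathrm{d}(\nu)\in I$.

Conversely, let $I$ be a Scott ideal. Consider a finite system of equations between $\sigma_I$-terms, with constraints over an alphabet $A$, that has a $\V$-solution. Let $P\in I$ compute the operations that occur in it. Choose a computable inverse sequence $S_1\leftarrow S_2\leftarrow\cdots$ of finite $A$-generated semigroups with limit $\om{A}{\Se}$, such that $S_1$ recognizes the constraints. Fix also a computable enumeration of $\V$.

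Call an assignment of the variables in $S_n$ \emph{admissible} if it satisfies the constraints and solves the system in every quotient of $S_n$ that is isomorphic to one of the first $n$ members of $\V$. The admissible assignments form a tree whose infinite paths are exactly the $\V$-solutions. This tree is infinite and computable from $P$. It is contained in a computable tree with computable finite levels, so it can be coded effectively as a binary tree. Hence it has an infinite path computable from a member of $I$. The values of the corresponding solution belong to $\sigma_I$, and so they are given by $\sigma_I$-terms.
\end{proof}

The following is the case of Theorem~\ref{t:fixed} in which $\sigma$ consists of computable operations.

\begin{corollary}
No pseudovariety containing $\G$ is completely $\sigma$-reducible for a signature $\sigma$ of computable operations. In particular, no such pseudovariety is completely tame.
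\end{corollary}

The corollary covers $\Se$, $\G$, the completely regular semigroups, the semigroups of Krohn--Rhodes complexity at most $n$ for each $n\geq1$, and every semidirect product $\V*\D$ with $\V\supseteq\G$, such as $\mathbf{LG}$. The proof makes essential use of non-abelian simple quotients, and it gives no information about $p$-groups or solvable groups.

\end{document}
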